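\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{PRalgorithm}{PR Algorithm}

\begin{document}

\title{Asymptotic normality of the predictive recursion marginal likelihood estimator for generic data distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The predictive recursion marginal likelihood is a fast substitute for a Dirichlet process mixture marginal likelihood, but no sampling theory has been available for its maximizer. We supply one whenever the Kullback--Leibler projection of the data distribution on the mixture model is nondegenerate. For standard kernels this holds generically, though not when the model is exactly correct. We show that the log-likelihood equals that of a finite mixture minus an explicit penalty, up to a smaller remainder. The penalty can destroy root-$n$ consistency, but it is free of the structural parameter if the recursion starts from an arcsine density. With that start and weights of order $n^{-\gamma}$, $1/2<\gamma<3/4$, the estimator is asymptotically normal and equivalent to the Kiefer--Wolfowitz estimator. Sandwich and bootstrap intervals are then valid, and the implied posterior merges in total variation with the Dirichlet process mixture posterior. Asymptotic normality can fail on an open set of distributions if the start is uniform or if $\gamma\geq3/4$.

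\smallskip
\emph{Keywords and phrases.} Bernstein--von Mises theorem; bootstrap; Dirichlet process mixture; Laplace approximation; model mis-specification; stochastic approximation.
\end{abstract}

\section{Introduction}

Suppose that independent observations $Y_1,\ldots,Y_n$, with common distribution $P$ on $\Y$, are fitted by the semiparametric mixture
\[ m_{F,\theta}(y)=\int p(y\mid\theta,u)\,dF(u). \]
Here $F$ is an unknown distribution on $\U$, and interest lies in the structural parameter $\theta\in\Theta$. For fixed $\theta$, the predictive recursion of Newton et al.\ (1998) estimates $F$ in one pass through the data.

\begin{PRalgorithm}
Given a density $f_{0,\theta}=f_0$ on $\U$ and weights $w_i\in(0,1)$, set
\begin{equation}\label{eq:pr}
f_{i,\theta}(u)=f_{i-1,\theta}(u)\Bigl\{1-w_i+w_i\,\frac{p(Y_i\mid\theta,u)}{m_{i-1,\theta}(Y_i)}\Bigr\},\quad i=1,\ldots,n,
\end{equation}
where $m_{i,\theta}$ is the mixture formed from the distribution $F_{i,\theta}$ with density $f_{i,\theta}$.
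\end{PRalgorithm}

Martin and Tokdar (2011) proposed to base inference about $\theta$ on
\[ \ell_n(\theta)=\sum_{i=1}^n\log m_{i-1,\theta}(Y_i),\qquad \hat\theta_n=\arg\max_{\theta\in\Theta}\ell_n(\theta). \]
They derived $\exp\ell_n$ as a filter approximation to the marginal likelihood under a Dirichlet process prior on $F$. Without assuming that $P$ is a mixture, they proved pointwise convergence of $\ell_n/n$, and deduced for finite $\Theta$ that $\hat\theta_n$ converges to the pseudo-true value $\theta^\star$. They left open consistency on a compact $\Theta$, asymptotic normality, the validity of curvature-based and bootstrap intervals, and the choice of weights. Their evidence for agreement with the Bayesian answer was numerical.

The survey of Martin (2021) reports numerical support for asymptotic normality. The available theory, however, concerns consistency and rates for the recursion at fixed $\theta$ (Tokdar et al.\ 2009; Martin and Tokdar 2009; Martin 2012; Dixit and Martin 2023) and consistency for a covariate-localized likelihood (Lin and Tokdar 2026). The obstacle is the slow convergence of the recursion. With the recommended weights $w_i=(i+1)^{-2/3}$, its accumulated excess loss can be of order $n^{2/3}$, whereas a central limit theorem tolerates an error of only $o(n^{1/2})$ in the score.

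In this paper we compute that loss as a function of $\theta$ and show when it cancels. Under a nondegeneracy condition on $P$, which we call regularity, its leading term depends on $\theta$ only through the mass that the best-fitting mixing distribution puts on the boundary of $\U$. An arcsine initial density removes even that dependence. This leads to a limit law, valid intervals and agreement with the Dirichlet process posterior, and it identifies the exact range of exponents $\gamma\in(1/2,1)$ for which they hold. Regular distributions are generic. They are necessarily mis-specified, so our results do not cover a model that is exactly correct. They complement the theory of maximum likelihood and Bayes procedures in particular correctly specified mixtures (van der Vaart 1996; Franssen et al.\ 2024).

Section~\ref{S:idea} defines regularity and explains the cancellation. Section~\ref{S:theory} states the results, and Section~\ref{S:examples} applies them to density estimation and random-intercept regression. The longer proofs are in the appendices.

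\section{Approximation to a finite mixture likelihood}\label{S:idea}

Take $\U=[0,1]^d$, write $P\varphi=\int\varphi\,dP$, and let $\langle u\rangle$ be the point mass at $u$. Fix one member $p_0$ of the kernel family, and put
\[ K(\theta,F)=-P\log(m_{F,\theta}/p_0),\qquad K^\star(\theta)=\min_FK(\theta,F). \]
Up to a constant these are Kullback--Leibler divergences, but $P$ need not have a density. If $F^\star_\theta$ attains the minimum and $m^\star_\theta$ is its mixture, let
\[ \kappa_\theta(y,u)=p(y\mid\theta,u)/m^\star_\theta(y),\qquad W_\theta(u)=1-P\kappa_\theta(\cdot,u). \]
Then $W_\theta\geq0$, with equality on the support of $F^\star_\theta$ (Lindsay 1983). Call a coordinate of a point of $\U$ \emph{free} if it lies in $(0,1)$ and \emph{pinned} otherwise. We say that $P$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $K^\star$ has a unique minimizer $\theta^\star$, which is interior to $\Theta$.
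\item[(R2)] $F^\star_{\theta^\star}=\sum_{j=1}^k\pi_j\langle u_j\rangle$ with all $\pi_j>0$, and $W_{\theta^\star}$ vanishes only at these atoms. At each atom its Hessian in the free coordinates is positive definite, and its inward derivative in each pinned coordinate is positive.
\item[(R3)] The functions $\kappa_{\theta^\star}(\cdot,u_j)$, $j\leq k$, are linearly independent in $L^2(P)$.
\item[(R4)] $J=\nabla^2K^\star(\theta^\star)$ is positive definite.
\end{enumerate}
Lemma~\ref{lem:proj} below shows that $J$ exists. Conditions like (R2) are familiar in sparse optimization over measures (Duval and Peyr\'e 2015).

The following informal calculation motivates Theorem~\ref{thm:expansion}. With $a_n=\sum_{i\leq n}w_i$, define $\Phi_n$ by
\begin{equation}\label{eq:gibbs}
f_{n,\theta}=f_0\exp(-a_nW_\theta+\Phi_n).
\end{equation}
If $\Phi_n=o(a_n)$, then $f_{n,\theta}$ has one narrow bump at each atom, and the width of the bumps costs $\int W_\theta\,dF_{n,\theta}$ in expected log-likelihood. A cost of order $1/a_n$ also arises for deterministic entropic descent (Chizat 2022). What matters here is its constant. By Laplace's method each free coordinate contributes $1/(2a_n)$, whatever the curvature of $W_\theta$. Each pinned coordinate contributes $\alpha/a_n$ if $f_0$ behaves like the distance to that face raised to the power $\alpha-1$. If the $j$th atom has $d_j$ pinned coordinates, the total cost over $n$ steps should therefore be $A_n\lambda(\theta)$, where
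\begin{equation}\label{eq:lambda}
A_n=\sum_{i=1}^n\frac1{a_i},\qquad \lambda(\theta)=\frac d2+\Bigl(\alpha-\frac12\Bigr)\sum_{j=1}^kd_j\pi_j(\theta).
\end{equation}
This is constant in $\theta$ when $\alpha=1/2$. The arcsine density similarly equalizes boundary and interior losses in universal coding (Krichevsky and Trofimov 1981).

\section{Asymptotic theory}\label{S:theory}

\subsection{Notation and preliminaries}

Let $\Y$ be a closed subset of a Euclidean space, and let $\Theta$ be compact and convex with nonempty interior. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{assumption}\label{as:kernel}
The kernel is positive and infinitely differentiable in $(\theta,u)$, with derivatives jointly continuous in $(y,\theta,u)$. For a continuous function $\Lambda\geq1$ we have $p(y\mid\theta,u)\leq\Lambda(y)p(y\mid\theta,u')$. Each partial derivative of $\log p$ in $(\theta,u)$ is bounded by $C\Lambda(y)^C$, with $C$ depending on its order.
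\end{assumption}

\begin{assumption}\label{as:inputs}
The weights are $w_i=(i+1)^{-\gamma}$ with $\gamma\in(1/2,1)$. The initial density is $f_0(u)=g(u)\prod_{l=1}^d\{u^{(l)}(1-u^{(l)})\}^{\alpha-1}$, with $\alpha>0$ and $g$ smooth and positive on $\U$.
\end{assumption}

Thus $A_n\sim(1-\gamma)n^\gamma/\gamma$. Let $\PP$ be the set of distributions with $P\Lambda^q<\infty$ for all $q$. Convergence in $\PP$ means weak convergence together with convergence of these moments. We always take $P\in\PP$, so the empirical distribution $P_n$ converges to $P$ almost surely.

For regular $P$, partition $\U$ into cells $B_1,\ldots,B_k$, with $B_j$ containing a neighborhood of $u_j$ in $\U$. For any $F$, define
\begin{equation}\label{eq:rho}
\delta=m_{F,\theta}/m^\star_\theta-1,\qquad \xi_j=F(B_j)-\pi_j(\theta),\qquad \rho^2=|\xi|^2+\int W_\theta\,dF.
\end{equation}

\begin{lemma}\label{lem:proj}
Under Assumption~\ref{as:kernel}, a regular distribution has a neighborhood in $\PP$ that consists of regular distributions. For $P$ in that neighborhood and $\theta$ in a fixed closed ball $N$ about $\theta^\star$, the minimizer $F^\star_\theta=\sum_j\pi_j(\theta)\langle u_j(\theta)\rangle$ is unique, has the same pinned coordinates, and satisfies (R2) and (R3). Its weights and atoms are smooth in $\theta$, with derivatives continuous in $(\theta,P)$. Moreover,
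\begin{equation}\label{eq:growth}
|\delta|\leq C\Lambda^C\rho,\qquad K(\theta,F)-K^\star(\theta)\geq c\rho^2.
\end{equation}
\end{lemma}

The proof is in Appendix~1. We take $N$ small enough that $\nabla^2K^\star$ is positive definite on it, and set
\[ \ell^\star_n(\theta)=\sum_{i=1}^n\log m^\star_\theta(Y_i),\quad \psi=\nabla_\theta\log m^\star_\theta\big|_{\theta=\theta^\star},\quad V=P\psi\psi',\quad \Sigma=J^{-1}VJ^{-1}. \]
Let $\tilde\theta_n$ be the estimator of Kiefer and Wolfowitz (1956), which maximizes the likelihood jointly over $\theta$ and $F$. Throughout, $\tau$ is any number with
\[ 0<\tau<\min(\gamma/2,\,1-\gamma). \]

\subsection{Main results}

\begin{theorem}\label{thm:expansion}
Under Assumptions~\ref{as:kernel} and \ref{as:inputs}, let $P$ be regular. Then $\hat\theta_n\to\theta^\star$ in probability, and
\begin{equation}\label{eq:main}
\ell_n(\theta)=\ell^\star_n(\theta)-A_n\lambda(\theta)+O_P(n^{1-2\tau}),
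\end{equation}
uniformly on $N$, together with the first two derivatives in $\theta$. The same holds if the $n$th sample is drawn from $P^{(n)}\to P$, with $\ell_n^\star$ and $\lambda$ computed under $P^{(n)}$.
\end{theorem}

\begin{proof}
See Appendix~1.
\end{proof}

To estimate $\Sigma$, let $\hat J=-\nabla^2\ell_n(\hat\theta_n)/n$, and let $\hat V$ be the average outer product of the vectors $\nabla_\theta\log m_{i-1,\theta}(Y_i)$ at $\hat\theta_n$. The gradient algorithm of Martin and Tokdar (2011) already computes these vectors. Let $\hat\theta^{\,\rm b}_n$ be the estimator recomputed from $n$ independent draws from $P_n$.

\begin{theorem}\label{thm:normal}
In the setting of Theorem~\ref{thm:expansion}, suppose that $\gamma<3/4$, and that either $\alpha=1/2$ or no atom $u_j$ lies on the boundary of $\U$. Then:
\begin{enumerate}
\item[(a)] $n^{1/2}(\hat\theta_n-\theta^\star)\to N(0,\Sigma)$ in distribution, and $\hat\theta_n-\tilde\theta_n=O_P(n^{-2\tau})$;
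\item[(b)] $\hat J\to J$ and $\hat V\to V$ in probability;
\item[(c)] the conditional law of $n^{1/2}(\hat\theta^{\,\rm b}_n-\hat\theta_n)$ given the data converges weakly to $N(0,\Sigma)$, in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:main} and the uniform law of large numbers, $\nabla^2\ell_n/n=-\nabla^2K^\star+o_P(1)$ uniformly on $N$. The maximizer $\bar\theta_n$ of the smooth parametric criterion $\ell^\star_n$ on $N$ has the usual expansion $\theta^\star+J^{-1}P_n\psi+O_P(1/n)$ (White 1982). So does $\tilde\theta_n$. Indeed, by Lemma~\ref{lem:proj} applied to $P_n$, it is eventually the $\theta$-component of the maximum likelihood estimator in a smooth $k$-atom model. That model has a nonsingular expected Hessian, and profiling out its other parameters gives $J$ and $\psi$. The equation $\nabla\ell_n(\hat\theta_n)=0$ now yields
\begin{equation}\label{eq:shift}
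\hat\theta_n-\bar\theta_n=-\{J^{-1}+o_P(1)\}\{n^{-1}A_n\nabla\lambda(\hat\theta_n)+O_P(n^{-2\tau})\}.
\end{equation}
Under the hypotheses, $\lambda$ is constant and we may take $\tau>1/4$. This proves (a) and the first claim in (b). The second claim follows from \eqref{eq:scores} in Appendix~1.

For (c), fix a data sequence with $P_n\to P$ and repeat the argument with $P^{(n)}=P_n$. The pseudo-true value is then $\tilde\theta_n$. The matrices $J$ and $V$ are continuous in $P$, and bounded fourth moments give Lindeberg's condition. Hence $n^{1/2}(\hat\theta^{\,\rm b}_n-\tilde\theta_n)\to N(0,\Sigma)$ conditionally, and by (a) we may replace $\tilde\theta_n$ with $\hat\theta_n$.
\end{proof}

At $\gamma=2/3$, part (a) gives $\hat\theta_n-\tilde\theta_n=O_P(n^{-2/3+\epsilon})$ for every $\epsilon>0$. Since $\tilde\theta_n$ is symmetric in the data, this also bounds the effect of a random reordering. An interval for the $j$th coordinate based on curvature alone has the right level if and only if $\Sigma_{jj}=(J^{-1})_{jj}$.

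We next show that regularity is typical. Let $\PP^\circ$ be the open set of $P\in\PP$ for which every minimizer of $K^\star$ is interior to $\Theta$.

\begin{assumption}\label{as:ident}
Each $p(\cdot\mid\theta,u)$ is the density of a member of $\PP$ with respect to a common measure. For interior $\theta$ and finitely supported $F$:
\begin{enumerate}
\item[(a)] $m_{F',\theta'}=m_{F,\theta}$ almost everywhere only if $(\theta',F')=(\theta,F)$;
\item[(b)] if a vector $t$ and a continuous linear functional $\mathcal L$ on $C^2(\U)$ satisfy $t'\nabla_\theta m_{F,\theta}(y)+\mathcal Lp(y\mid\theta,\cdot)=0$ almost everywhere, then $t=0$ and $\mathcal L=0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:generic}
Under Assumptions~\ref{as:kernel} and \ref{as:ident}, the regular distributions are open and dense in $\PP^\circ$. The same is true for the kernel $N(y\mid u,\theta)$ with $\Theta\subset(0,\infty)$.
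\end{theorem}

\begin{proof}
See Appendix~2.
\end{proof}

\subsection{Agreement with the Dirichlet process mixture}

Give $\theta$ a continuous positive prior density. Let $\Gamma^{\rm M}_n$ be the posterior obtained by using $\exp\ell_n$ as the likelihood. Let $\Gamma^{\rm B}_n$ be the exact posterior for $\theta$ when $F$ independently has a Dirichlet process prior with fixed precision and base density $f_0$.

\begin{theorem}\label{thm:dp}
In the setting of Theorem~\ref{thm:expansion},
\[ \|\Gamma^{\rm M}_n-N(\hat\theta_n,J^{-1}/n)\|_{\rm TV}+\|\Gamma^{\rm B}_n-N(\tilde\theta_n,J^{-1}/n)\|_{\rm TV}\to0 \]
in probability. Under the conditions of Theorem~\ref{thm:normal}, therefore, $\|\Gamma^{\rm M}_n-\Gamma^{\rm B}_n\|_{\rm TV}\to0$ in probability.
\end{theorem}

\begin{proof}
See Appendix~3.
\end{proof}

\subsection{Sharpness of the conditions}

If $F^\star_\theta$ is a single interior atom $u_1(\theta)$, let $\vartheta_\theta$ be the residual of $\frac12\mathrm{tr}\{(\nabla_u^2W_\theta)^{-1}\nabla^2_u\kappa_\theta\}$ after projection in $L^2(P)$ on the components of $\nabla_u\kappa_\theta$. All derivatives here are taken at $u_1(\theta)$. Put $\chi(\theta)=P\vartheta_\theta^2$.

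\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:expansion}, the following limits hold in probability.
\begin{enumerate}
\item[(a)] $n^{1-\gamma}(\hat\theta_n-\theta^\star)\to-\gamma^{-1}(1-\gamma)J^{-1}\nabla\lambda(\theta^\star)$.
\item[(b)] If $\gamma\geq3/4$, $F^\star_{\theta^\star}$ is a single interior atom, and the components of $\nabla_u\kappa_{\theta^\star}$ at that atom are linearly independent in $L^2(P)$, then
\[ \frac{n^{2-2\gamma}}{\log n}(\hat\theta_n-\theta^\star)\to\frac{(1-\gamma)^3}{2\gamma-1}J^{-1}\nabla\chi(\theta^\star). \]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:shift} with $2\tau>1-\gamma$. For (b), see Appendix~4.
\end{proof}

When either limit is nonzero, $\hat\theta_n$ is not root-$n$ consistent, and the two posteriors in Theorem~\ref{thm:dp} are asymptotically singular. Section~\ref{SS:failure} shows that both cases occur.

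\section{Examples}\label{S:examples}

\subsection{Density estimation}

For the kernel $N(y\mid u,\theta)$, Assumption~\ref{as:kernel} holds with $\Lambda(y)=\exp\{C(1+|y|)\}$, and Theorem~\ref{thm:generic} applies directly. By the heat equation, the condition $\nabla K^\star(\theta^\star)=0$ reads $\sum_j\pi_jW''_{\theta^\star}(u_j)=0$. A regular distribution must therefore have an atom on the boundary, so here Theorem~\ref{thm:normal} requires the arcsine start.

\subsection{Random-intercept regression models}

Let an observation consist of a bounded design matrix $x$ and $r\geq2$ responses $y$. The kernel is the conditional density of $y$ given $x$. Assumption~\ref{as:ident} may be checked with any reference law for $x$, and we take the uniform law on a box.

In the linear model $y\sim N(x\beta+u1_r,\sigma^2\Id)$, with $\theta=(\beta,\sigma)$, Assumption~\ref{as:kernel} holds with the same $\Lambda$ as above. The Fourier transform in $y$ turns the identity in Assumption~\ref{as:ident}(b) into
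\[ (iz'xt_\beta-t_\sigma\sigma|z|^2)\int e^{iuz'1_r}\,dF(u)+\mathcal Le^{iuz'1_r}=0. \]
Taking $z\perp1_r$ gives $t_\sigma=0$, and varying $x$ gives $t_\beta=0$. Then $\mathcal L$ annihilates polynomials, so $\mathcal L=0$. The same transform identifies $\sigma$, $\beta$ and $F$ in turn, which gives (a).

In the logistic model, suppose that $0\notin\Theta$. Here $\Lambda$ is constant. The probabilities of the responses $(1,0,\ldots,0)$ and $(0,1,0,\ldots,0)$ have ratio $\exp\{(x_1-x_2)'\beta\}$ for every $u$. This identifies $\beta$ and forces $t=0$ in (b). Then $\mathcal L(1+e^{-u-z})^{-1}=0$ for $z$ in an interval, and hence for all $z$ by analyticity. Expanding as $z\to\infty$ gives $\mathcal Le^{-lu}=0$ for all integers $l\geq0$, so $\mathcal L=0$. This also identifies $F$.

In both models, then, $\alpha=1/2$ and $\gamma=2/3$ give the conclusions of Theorems~\ref{thm:normal} and \ref{thm:dp} for an open dense set of distributions in $\PP^\circ$.

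\subsection{Two failures of asymptotic normality}\label{SS:failure}

First let $\Theta=[0.9,1.1]$ and $W(u)=u(u-1/2)^2$. Under the kernel, let $y_1\in\{1,2,3\}$ have probabilities $(\theta+u)/8$, $\{1-W(u)\}/2-(\theta+u)/8$ and $\{1+W(u)\}/2$, and independently let $y_2\sim N(\theta,1)$. Under $P$, let $y_1$ equal 1 and 2 with probabilities $5/16$ and $11/16$, and let $y_2\sim N(1,1)$. Direct substitution gives
\[ F^\star_\theta=(2\theta-3/2)\langle0\rangle+(5/2-2\theta)\langle1/2\rangle,\qquad W_\theta=W, \]
and $K^\star(\theta)=(\theta-1)^2/2$ up to a constant. So $P$ is regular and $\lambda'(\theta)=2\alpha-1$. Only $\alpha=1/2$ gives root-$n$ consistency. With the uniform start and $\gamma=2/3$, we obtain $n^{1/3}(\hat\theta_n-1)\to-1/2$.

Next take the kernel $N(y_1\mid u,\theta)N(y_2\mid0,\theta)$ with $\Theta=[2,4]$, a rotated random-intercept model. Under $P$, let $y_1-1/2$ be uniform on $(-1,1)$, and let $y_2$ be bounded with second moment $17/3$. Then $F^\star_\theta=\langle1/2\rangle$, $K^\star(\theta)=\log\theta+3/\theta$ up to a constant, and $P$ is regular with $\theta^\star=3$. Since
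\[ \chi(\theta)=\frac14+\frac1{45(\theta-1/3)^2} \]
has nonzero derivative, root-$n$ consistency fails for every $\gamma\in[3/4,1)$ and every $\alpha$. By Lemma~\ref{lem:proj}, both failures persist on a neighborhood of $P$.

\section{Discussion}

The results suggest two changes to current practice, neither of which adds appreciable computation. The recursion should start from an arcsine density, and sandwich or bootstrap standard errors should replace those based on curvature alone. The customary exponent $\gamma=2/3$ lies inside the valid range and minimizes the bound on the remainder in \eqref{eq:main}.

The main limitation is regularity. A correctly specified model has $W_{\theta^\star}\equiv0$, and we prove nothing about that case. Under Theorem~\ref{thm:generic} such distributions are nowhere dense, but our constants deteriorate as $P$ approaches them. A nearly correct model may therefore need a large sample before \eqref{eq:main} is accurate. Unbounded $\U$ and data-dependent weights are also not covered.

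\appendix
\section*{Appendix 1: Proofs of Lemma~\ref{lem:proj} and Theorem~\ref{thm:expansion}}

All bounds below are uniform over $\theta\in N$ and over $P$ in a compact subset of a small neighborhood of the given regular distribution. This covers the sequences $P^{(n)}$. We often drop $\theta$ from the notation.

Let $\D\varphi$ stack the gradients of $\varphi$ in the free coordinates at $u_1(\theta),\ldots,u_k(\theta)$, and let $H_j$ be the Hessian of $W$ in those coordinates at $u_j(\theta)$. Put
\[ \kappa_1=\{\kappa(\cdot,u_j)\}_{j\leq k},\quad \kappa_2=\D\kappa,\quad G_{ab}=P\kappa_a\kappa_b',\quad \Pi=\mathrm{diag}(\pi_j),\quad \Omega=\mathrm{diag}(\pi_jH_j^{-1}). \]
Let $\HH$ be a Sobolev--Hilbert space on $\U$ of order so high that it is an algebra contained in $C^{20}(\U)$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random element. For Hilbert-valued martingale differences and $q\geq2$, Burkholder's inequality gives $\|\sum Z_i\|_q\leq C_q(\sum\|Z_i\|_q^2)^{1/2}$.

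\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Consider $P\log\{\sum_j\pi_jp(\cdot\mid\theta,v_j)/p_0\}-\sum_j\pi_j$, where $\pi\in(0,\infty)^k$ and $v_j$ ranges over the face containing $u_j$. Its partial derivatives are $-W(v_j)$ and $-\pi_j\nabla W(v_j)$, with $W$ formed from this mixture. They vanish at the regular point, where the Hessian is the quadratic form
\[ (\xi,z)\mapsto-P\Bigl\{\xi'\kappa_1+\sum_j\pi_jz_j'\nabla\kappa(\cdot,u_j)\Bigr\}^2-\sum_j\pi_jz_j'H_jz_j. \]
This is negative definite by (R2) and (R3). The implicit function theorem gives a critical point with the stated smoothness and continuity. Its weights sum to one because $\sum_j\pi_j\{1-W(u_j)\}=1$. Call it $F^\star_\theta$.

The function $W_\theta$ is close in $C^2$ to the original one, so (R2) and (R3) persist. On $B_j$, $W_\theta(u)$ is comparable to the squared distance from $u_j(\theta)$ in the free coordinates plus the distance in the pinned ones. Hence $\delta=\xi'\kappa_1+O\{\Lambda^C(\int W\,dF)^{1/2}\}$, which gives the first bound in \eqref{eq:growth}. Since $P\delta=-\int W\,dF$,
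\begin{equation}\label{eq:excess}
K(\theta,F)-K(\theta,F^\star_\theta)=\int W\,dF+P\{\delta-\log(1+\delta)\}.
\end{equation}
As $\Lambda^{-1}\leq1+\delta\leq\Lambda$, the expression in braces lies between $\delta^2/(2\Lambda^2)$ and $\Lambda^2\delta^2/2$. By (R3), its mean is at least $\max(0,c|\xi|^2-C\int W\,dF)$. This proves the second bound and uniqueness. Finally, $K^\star$ is jointly continuous in $(\theta,P)$, and so is its Hessian on $N$. Thus (R1) and (R4) persist.
\end{proof}

\paragraph{Step 1: Laplace's method.}
For $\Psi\in\HH$ and $\eps\neq0$, let $\nu_j$ be the distribution on $B_j$ with density proportional to $f_0\exp\{-(W_\theta-\Psi)/\eps^2\}$.

\begin{lemma}\label{lem:laplace}
For $N$, $\eta_0$ and $\eps_0$ small, the map $(\theta,\Psi,\eps)\mapsto\nu_j(\varphi)$ extends to $N\times\{\|\Psi\|\leq\eta_0\}\times[-\eps_0,\eps_0]$. It is even in $\eps$, and its derivatives up to order 12 are bounded by $C\|\varphi\|_\HH$. At $\eps=0$, $\nu_j$ is a point mass in the face of $u_j$, displaced from $u_j(\theta)$ by $H_j^{-1}\nabla\Psi(u_j)+O(\|\Psi\|^2)$. At $\Psi=0$,
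\[ \nu_j(W_\theta)=\lambda_j\eps^2+O(\eps^4),\qquad \lambda_j=d/2+(\alpha-1/2)d_j. \]
\end{lemma}

\begin{proof}
Near $u_j$, write each pinned coordinate as $v_l^2$ or $1-v_l^2$, and each free coordinate as $v_l$. Then $f_0(u)\,du$ becomes a smooth positive function times $\prod_{\rm pinned}|v_l|^{2\alpha-1}dv$. The function $E=W_\theta-\Psi$ is even in each pinned $v_l$, and by (R2) it is uniformly strongly convex on a fixed ball. Its minimizer $v^\circ$ therefore has pinned coordinates zero. The implicit function theorem shows that $v^\circ$ is smooth in $(\theta,\Psi)$ and has the stated expansion.

Consider $I_\varphi=|\eps|^{-2\lambda_j}\int_{B_j}\varphi f_0\exp[-\{E-E(v^\circ)\}/\eps^2]\,du$, and split it with a fixed smooth cutoff near $u_j$. The outer part and its derivatives are $O(e^{-c/\eps^2})$. After the substitution $v=v^\circ+\eps z$, the inner part is
\[ \int(\varphi\tilde g)(v^\circ+\eps z)\exp\Bigl\{-\int_0^1(1-t)\,z'\nabla^2E(v^\circ+t\eps z)z\,dt\Bigr\}\prod_{\rm pinned}|z_l|^{2\alpha-1}\,dz, \]
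where $\tilde g$ is smooth and includes the cutoff. Gaussian domination permits differentiation under the integral, including at $\eps=0$. The substitution $z\mapsto-z$ shows evenness. Since $I_1$ is bounded below, $\nu_j(\varphi)=I_\varphi/I_1$ has the stated regularity. At $\Psi=0$, the ratio $\nu_j(W)/\eps^2$ tends to the mean of a positive quadratic form $Q$ under the density proportional to $e^{-Q}\prod|z_l|^{2\alpha-1}$. By homogeneity this mean is $\lambda_j$.
\end{proof}

\paragraph{Step 2: local coordinates.}
Let $\xi_n$ be as in \eqref{eq:rho} for $F=F_{n,\theta}$, and put $\Psi_n=\Phi_n/a_n$, $\eps_n=a_n^{-1/2}$ and $s_n=(\xi_n,\Psi_n)$. By \eqref{eq:gibbs}, $F_{n,\theta}$ is exactly $\sum_j(\pi_j+\xi_j)\nu_j$ evaluated at $(s_n,\eps_n)$. We therefore regard
\[ \delta=\sum_j(\pi_j+\xi_j)\nu_j(\kappa)-1,\qquad L=\kappa/(1+\delta) \]
as functions of $(y,\theta,s,\eps)$. Evaluated at $Y_i$ and $(s_{i-1},\eps_{i-1})$, they turn \eqref{eq:pr} into
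\begin{equation}\label{eq:local}
\begin{split}
\xi_{i,j}-\xi_{i-1,j}&=w_i(\pi_j+\xi_{i-1,j})\,\nu_j(L-1),\\
\Phi_i-\Phi_{i-1}&=w_i(W+L-1)-w_i^2\int_0^1\frac{t(L-1)^2}{1+tw_i(L-1)}\,dt.
\end{split}
\end{equation}

Call $h(y;\theta,s,\eps)$ \emph{tame} if it is even in $\eps$ and its derivatives up to order 12 are bounded by $C\Lambda(y)^C$ near the origin $(s,\eps)=(0,0)$. By Lemma~\ref{lem:laplace}, $\delta$ and the coefficients of $w_i$ and $w_i^2$ in \eqref{eq:local} are tame, the last uniformly in $i$.

At the origin $\delta=0$, and the linear part of $\delta$ in $s$ is $\delta^{\rm lin}=\xi'\kappa_1+(\Omega\D\Psi)'\kappa_2$. Also $P(W+L-1)=-P\{\kappa\delta/(1+\delta)\}$, while $\nu_j(W)$ and its $s$-derivative vanish at the origin. So the $P$-means of the two coefficients of $w_i$ in \eqref{eq:local} vanish at the origin, and their linear parts are
\begin{equation}\label{eq:linear}
-\Pi(G_{11}\xi+G_{12}\Omega\D\Psi)\qquad\text{and}\qquad-P(\kappa\,\delta^{\rm lin}).
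\end{equation}

For $r\leq3$, let $\sigma_{n,r}$ be the norm of the array of $r$th $\theta$-derivatives of $s_n$. Put $S_{n,r}=a_n^{-1}+\sum_{r'\leq r}\sigma_{n,r'}$ and $S_{n,-1}=a_n^{-1}$. Suppose that $\sigma_{n,0}$ is small and $h$ is tame. By the chain rule and Taylor's theorem, the $r$th derivative of $\theta\mapsto h\{y;\theta,s_n(\theta),\eps_n\}$ is bounded by $C\Lambda^C$ times
\begin{enumerate}
\item[(i)] $\sigma_{n,r}+(1+S_{n,r-1})^3$ in general;
\item[(ii)] $S_{n,r}(1+S_{n,r})^2$, if $h$ vanishes at the origin for all $\theta$;
\item[(iii)] $S_{n,0}\sigma_{n,r}+S_{n,r-1}(1+S_{n,r-1})^2$, if $\partial_sh$ also vanishes there;
\item[(iv)] $S_{n,r}^2(1+S_{n,r})$, if $\partial_\eps^2h$ vanishes there as well.
\end{enumerate}

\paragraph{Step 3: entry into the local regime.}

\begin{lemma}\label{lem:entry}
(a) Uniformly on $\Theta$, $\ell_n(\theta)-\sum_i\log p_0(Y_i)\leq-nK^\star(\theta)+o_P(n)$.
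(b) For each $\eta>0$, the probability that $\sigma_{n,0}\leq\eta$ for all $n\geq n_0$ and all $\theta\in N$ tends to one as $n_0\to\infty$.
\end{lemma}

\begin{proof}
Split the indices into blocks $(l^2,(l+1)^2]$, with empirical distributions $\hat P_l$ and total weights $\bar w_l\asymp l^{1-2\gamma}\to0$. For $|\varphi|\leq C\Lambda^C$, fourth moments give $\prob(|\hat P_l\varphi-P\varphi|>x)\leq C/(x^4l^2)$, which is summable in $l$. Countably many such functions generate the topology of $\PP$. Hence, on an event of probability arbitrarily near one, $\hat P_l\to P$ at a deterministic rate and the moments $\hat P_l\Lambda^C$ used below are bounded by a constant. We work on this event, where all $o(\cdot)$ terms are deterministic and uniform in $\theta$.

Within a block, $F_i$ moves by at most $\bar w_l$ in total variation, and the weights are asymptotically equal. Consider $\log(m_{F,\theta}/p_0)$ and the $u$-derivatives of $p(y\mid\theta,u)/m_{F,\theta}(y)$. These are jointly continuous, with $(\theta,F,u)$ in a compact space. They are also bounded, and Lipschitz in $F$ for total variation, with constants $C\Lambda^C$. In a sum over a block we may therefore freeze $F$ and replace $\hat P_l$ by $P$. The error is $o(l)$ for an unweighted sum and $o(\bar w_l)$ for a weighted one.

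The unweighted version gives (a). With $D_i=P\{p(\cdot\mid\theta,u)/m_{i,\theta}\}$, the weighted version gives
\begin{equation}\label{eq:avg}
\log(f_n/f_0)=\sum_{i\leq n}w_i(D_{i-1}-1)+o(a_n)\quad\text{in }\HH.
\end{equation}
The functions $a_n^{-1}\log(f_n/f_0)$ are uniformly Lipschitz, $f_0$ has full support, and $\int f_n=1$. So $\max_u\log(f_n/f_0)\leq o(a_n)$. For $\theta\in N$, the inequality $\log x\leq x-1$ and \eqref{eq:growth} give $c\rho_i^2\leq\int(D_i-1)\,dF^\star_\theta$, where $\rho_i$ is the value of $\rho$ at $F_i$. Integrating \eqref{eq:avg} against $F^\star_\theta$ yields $\sum_{i\leq n}w_i\rho_{i-1}^2=o(a_n)$. Since $\|D_i-1+W\|_\HH\leq C\rho_i$, equation \eqref{eq:avg} and the Cauchy--Schwarz inequality now give $\Psi_n=o(1)$.

By \eqref{eq:linear}, a block that starts at a small value $\xi$ changes it by
\[ \bar w_l\{-\Pi G_{11}\xi+O(|\xi|^2)+o(1)\}. \]
In the norm $(\xi'\Pi^{-1}\xi)^{1/2}$, the matrix $\Id-\bar w_l\Pi G_{11}$ contracts by a factor $1-c\bar w_l$. Any sufficiently small ball in this norm is thus invariant at block endpoints from some deterministic index on. Since $\sum w_i|\xi_{i-1}|^2=o(a_n)$ and $\xi$ moves by $O(\bar w_l)$ within a block, for each $\theta$ that ball is entered between this index and a later deterministic one. This proves (b).
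\end{proof}

\paragraph{Step 4: stability of the recursion and its derivatives.}
For fixed $\theta$, let $T=\inf\{n\geq n_0:\sigma_{n,0}>\eta\}$, and put $\omega_n=n^{-\tau}$.

\begin{lemma}\label{lem:stable}
If $\eta$ is small enough, depending on $\tau$, and $n_0$ is large enough, then $\|S_{n,3}1(T>n)\|_q\leq C_q\omega_n$ for all $q\geq2$ and $n\geq n_0$.
\end{lemma}

\begin{proof}
We prove the bound for $S_{n,r}$ by induction on $r$. The case $r=-1$ is immediate. At any fixed time, \eqref{eq:pr} shows that $\sigma_{n,r}$ is bounded by a polynomial in $\Lambda(Y_1),\ldots,\Lambda(Y_n)$, and so has all moments. We may thus start at any $n_1\geq n_0$.

Differentiate \eqref{eq:local} $r$ times, and write $(\dot\xi,\dot\Phi)$ for any component of the resulting array. Its increment is $w_i$ times the linear drift \eqref{eq:linear} at $(\dot\xi_{i-1},\dot\Phi_{i-1}/a_{i-1})$, plus $w_i(R_i+Z_i)$. Here $R_i$ is predictable and $Z_i$ is a martingale difference. Take $n_0$ so large that $a_{n_0}^{-1}$ and $w_{n_0}$ are at most $\eta$. By (i) and (iii), on $\{T\geq i\}$,
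\begin{equation}\label{eq:inputs}
\begin{split}
\|R_i\|&\leq C\eta\,\sigma_{i-1,r}+C(S_{i-1,r-1}+w_i)(1+S_{i-1,r-1})^3,\\
\|Z_i\|&\leq C\Lambda(Y_i)^C\{\sigma_{i-1,r}+(1+S_{i-1,r-1})^3\}.
\end{split}
\end{equation}
Terms in which a derivative falls on the coefficients of \eqref{eq:linear} are $O(S_{i-1,r-1})$, and are included in $R_i$.

The weights of the atoms relax quickly and their locations slowly. We separate the two, as in linear two-time-scale approximation (Konda and Tsitsiklis 2004), by putting
\[ b=\D\dot\Phi-G_{21}G_{11}^{-1}\Pi^{-1}\dot\xi,\qquad G_\circ=G_{22}-G_{21}G_{11}^{-1}G_{12}\succeq0. \]
Terms of order $|\dot\xi|/a_{i-1}$ can be absorbed in $R_i$, and the system becomes triangular:
\begin{align*}
b_i&=(\Id-w_ia_{i-1}^{-1}G_\circ\Omega)\,b_{i-1}+w_i(R_i+Z_i),\\
\dot\xi_i&=(\Id-w_i\Pi G_{11})\,\dot\xi_{i-1}-w_ia_{i-1}^{-1}\Pi G_{12}\Omega\,b_{i-1}+w_i(R_i+Z_i),\\
\dot\Phi_i&=\dot\Phi_{i-1}-w_iP\{\kappa(\kappa_1'\dot\xi_{i-1}+a_{i-1}^{-1}\kappa_2'\Omega\,b_{i-1})\}+w_i(R_i+Z_i).
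\end{align*}
The inputs differ between lines, but all obey \eqref{eq:inputs}. Set them to zero for $i>T$, which does not change the solution up to time $T$. The first matrix is nonexpansive in the norm $(b'\Omega b)^{1/2}$. The second contracts by a factor $1-cw_i$ in the norm $(\xi'\Pi^{-1}\xi)^{1/2}$. Our choice of $\tau$ gives $a_n\omega_n\geq c$ and
\[ \sum_{i\leq n}w_i\omega_i\leq Ca_n\omega_n,\quad \sum_{i\leq n}w_i\omega_ie^{-c(a_n-a_i)}\leq C\omega_n,\quad \sum_{i\leq n}w_i^2e^{-2c(a_n-a_i)}\leq C\omega_n^2. \]

Suppose that $\|R_i\|_q\leq x_1\omega_i$ and $\|Z_i\|_q\leq x_2$ for $n_1<i\leq n$. Solve the three lines in order, applying Minkowski's inequality to the drifts and Burkholder's to the martingales. Since $\sum w_i^2<\infty$, we obtain
\[ \|b_n\|_q/a_n+\|\dot\xi_n\|_q+\|\dot\Phi_n\|_q/a_n\leq(C_\tau x_1+C_qx_2+C')\,\omega_n. \]
Here $C_\tau$ does not depend on $q$, $\eta$ or $n_1$, and $C_q$ does not depend on $n_1$. The constant $C'$ may depend on all of them, but not on $n$.

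Let $x=\max_{n_1\leq i\leq n}\|\sigma_{i,r}1(T>i)\|_q/\omega_i$, which is finite. By \eqref{eq:inputs}, the induction hypothesis and the independence of $Y_i$ from the past, we may take $x_1=C\eta x+C'$ and $x_2=C_q\omega_{n_1}x+C'$. Hence $x\leq(C_\tau\eta+C_q\omega_{n_1})x+C'$, after enlarging the constants. Choose $\eta$, and then $n_1$, to make the coefficient at most $1/2$. Then $x\leq2C'$ for every $n$.
\end{proof}

\paragraph{Step 5: conclusion.}
The $i$th term of $\ell_n-\ell_n^\star$ is $\log(1+\delta)$, evaluated at $Y_i$ and $(s_{i-1},\eps_{i-1})$. By (ii) and Lemma~\ref{lem:stable}, its $\theta$-derivatives of orders 0 to 3 are $O(\omega_i)$ in $L^q$ on $\{T\geq i\}$. By \eqref{eq:excess}, its conditional mean plus $\lambda(\theta)/a_{i-1}$ is the value of
\[ \lambda(\theta)\eps^2-\sum_j(\pi_j+\xi_j)\nu_j(W)-P\{\delta-\log(1+\delta)\}. \]
Lemma~\ref{lem:laplace} and $\lambda=\sum_j\pi_j\lambda_j$ show that this function is of type (iv). Its derivatives are therefore $O(\omega_i^2)$ in $L^q$ on the same event.

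Let $\mathcal E$ be the event in Lemma~\ref{lem:entry}(b), on which $T=\infty$ for every $\theta\in N$. Summing the conditional means and applying Burkholder's inequality to the stopped martingale gives
\[ \bigl\|1_{\mathcal E}\,\partial_\theta^r(\ell_n-\ell_n^\star+A_n\lambda)\bigr\|_q\leq C\sum_{i\leq n}\omega_i^2\leq Cn^{1-2\tau},\qquad r\leq3, \]
for each $\theta\in N$. Raise this to a power $q>\dim\Theta$ and integrate over $N$. Sobolev's embedding then bounds the $C^2(N)$ norm. Since $\prob(\mathcal E)$ can be made arbitrarily near one, \eqref{eq:main} follows. The same embedding, applied to a single term, gives
\begin{equation}\label{eq:scores}
\Bigl\|1_{\mathcal E}\sup_{\theta\in N}\bigl|\nabla_\theta\log(m_{i-1,\theta}/m^\star_\theta)(Y_i)\bigr|\Bigr\|_q\leq C\omega_i.
\end{equation}
Finally, \eqref{eq:main} shows that the bound in Lemma~\ref{lem:entry}(a) is attained at $\theta^\star$ up to $o_P(n)$. By (R1), $\hat\theta_n$ is consistent. \qed

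\section*{Appendix 2: Proof of Theorem~\ref{thm:generic}}

Openness is part of Lemma~\ref{lem:proj}. Finitely supported distributions are dense in $\PP$, so let $P\in\PP^\circ$ be finitely supported. By Carath\'eodory's theorem, $K$ has a minimizer $(\theta^\star,F^\star)$ with $F^\star=\sum_j\pi_j\langle u_j\rangle$ finitely supported.

It suffices to find $Q\in\PP$ under which this same pair minimizes $K$, satisfies (R2) and (R3), and has $K^\star(\theta)-K^\star(\theta^\star)\geq c|\theta-\theta^\star|^2$. Indeed, $K$ and $W$ are linear in the data distribution, and $W\geq0$ under $P$, with zeros at the atoms. So $(1-x)P+xQ$ is regular for every $x\in(0,1)$, and it tends to $P$ as $x\to0$.

Let $Q_0$ have density $m^\star=m_{F^\star,\theta^\star}$, and let $\kappa_0=\nabla_\theta\log m_{F^\star,\theta}$ at $\theta^\star$. By Assumption~\ref{as:ident}(b) and the Hahn--Banach theorem, the map
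\[ \varphi\mapsto\bigl(Q_0\{\varphi\kappa(\cdot,u)\},\,Q_0\varphi\kappa_0\bigr), \]
defined on bounded functions, has dense range in $C^2(\U)\times\mathbb R^{\dim\Theta}$. A dense subspace meets a closed subspace of finite codimension in a dense subset of it. Among functions that vanish at the atoms together with their free gradients, those satisfying (R2) form a nonempty open set. Hence there are a bounded $\varphi$ and such a function $W^\circ$ with
\[ Q_0\{\varphi\kappa(\cdot,u)\}=-W^\circ(u),\qquad Q_0\varphi\kappa_0=0. \]
Integration against $F^\star$ gives $Q_0\varphi=0$. So $dQ=(1+\epsilon\varphi)\,dQ_0$ defines a distribution for small $\epsilon>0$, and under it $W=\epsilon W^\circ$. The components of $(\kappa_0,\kappa_1,\kappa_2)$ are linearly independent by Assumption~\ref{as:ident}(b). Thus (R2) and (R3) hold, and only the growth condition remains.

For any $(\theta,F)$, let $t=\theta-\theta^\star$ and $\xi_j=F(B_j)-\pi_j$. Let $\mu$ stack the free coordinates of $\int_{B_j}(u-u_j)\,dF$. Put $e=(t,\xi,\mu)$, $v=\int W^\circ dF$ and $X=\log(m_{F,\theta}/m^\star)$. With $\delta=m_{F,\theta^\star}/m^\star-1$, Taylor's theorem gives
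\[ \delta=\xi'\kappa_1+\mu'\kappa_2+O(\Lambda^Cv),\qquad X=\delta+t'\kappa_0+O\{\Lambda^C(|e|^2+v^2)\}. \]
Therefore $Q_0\varphi X=-v+O(|e|^2+v^2)$. Let $\Delta=-Q_0X=Q_0(\exp X-1-X)\geq0$. Restricting this integral to a large set on which $\Lambda$ is bounded, and using linear independence, gives $|e|^2\leq C(\Delta+v^2)$ near $(\theta^\star,F^\star)$. On a fixed neighborhood of that point, and for small $\epsilon$,
\[ QX\leq-(1-C\epsilon)\Delta-\epsilon v(1-Cv)\leq-\Delta/2-\epsilon v/2\leq-c\epsilon|e|^2. \]
Outside the neighborhood, $\Delta\geq c$ by Assumption~\ref{as:ident}(a) and compactness, while $Q_0\varphi X$ is bounded. So $QX\leq-c\epsilon|t|^2$ everywhere for small $\epsilon$, as required.

For the kernel $N(y\mid u,\theta)$, Assumption~\ref{as:ident}(a) holds because $\U$ is compact. The map $\mathcal L\mapsto\mathcal Lp$ is injective, and $\partial_\theta p=\partial_u^2p/2$. So $(\kappa_0,\kappa_1,\kappa_2)$ is still linearly independent, and $Q_0\varphi\kappa_0=0$ becomes the constraint $\sum_j\pi_j(W^\circ)''(u_j)=0$. This is compatible with (R2) if $F^\star$ has a boundary atom, and in that case the proof above applies.

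Suppose instead that all atoms are interior. The analytic function $D(\theta,u)=P\{N(\cdot\mid u,\theta)/m^\star\}$ solves the heat equation and is not constant in $u$. Also $D(\theta^\star,\cdot)$ has a local maximum equal to 1 at $u_1$, of some order $2l$. Hence
\[ D(\theta^\star-t,\,u_1+zt^{1/2})=1-c\,t^l\mathrm{He}_{2l}(z)+o(t^l),\qquad t\downarrow0, \]
where $\mathrm{He}_{2l}$ is the Hermite polynomial. Choose $z$ with $\mathrm{He}_{2l}(z)<0$. At variance $\theta^\star-t$, the convolution of $F^\star$ with $N(0,t)$, conditioned on $\U$, reproduces $m^\star$ up to $O(e^{-c/t})$. Moving a small multiple of $t^l$ of its mass to $u_1+zt^{1/2}$ lowers $K$ by an amount of order $t^{2l}$. This contradicts the optimality of $(\theta^\star,F^\star)$. \qed

\section*{Appendix 3: Proof of Theorem~\ref{thm:dp}}

On $N$ we have $\nabla^2\ell_n/n=-\nabla^2K^\star+o_P(1)$. Off $N$, Lemma~\ref{lem:entry}(a) gives $\ell_n\leq\ell_n(\theta^\star)-cn$ with probability tending to one. The claim for $\Gamma^{\rm M}_n$ follows by Taylor expansion about $\hat\theta_n$.

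For $\theta\in N$, the Dirichlet process marginal likelihood is $M_n(\theta)\exp\ell^\star_n(\theta)$, where $M_n(\theta)$ is the prior mean of $\exp\Delta_n(\theta,F)$ and
\begin{equation}\label{eq:delta}
n^{-1}\Delta_n(\theta,F)=-\int W_\theta\,dF+(P_n-P)\delta-P_n\{\delta-\log(1+\delta)\}.
\end{equation}
Second moments and Sobolev's embedding show that $(P_n-P)\kappa$ is $O_P(n^{-1/2})$ in $C^2(N\times\U)$. The argument after \eqref{eq:excess} therefore gives, uniformly in $(\theta,F)$ and with probability tending to one,
\[ -Cn\rho^2-O_P(n^{1/2})\rho\leq\Delta_n\leq-cn\rho^2+O_P(n^{1/2})\rho. \]
Use the stick-breaking representation (Sethuraman 1994), and match the first $k$ weights and atoms to those of $F^\star_\theta$ within $1/n$. This shows that $\{\rho^2\leq C/n\}$ has prior probability at least $n^{-C}$. Thus $\sup_NM_n=O_P(1)$ and $\sup_NM_n^{-1}=O_P(n^C)$.

Put $r_n=n^{-1/2}\log n$. Two kinds of set contribute a vanishing fraction of $M_n(\theta)$, uniformly on $N$: the set $\{\rho>cr_n\}$, and any set whose prior probability is smaller than every power of $1/n$. The posterior mass of $\{|\theta-\theta^\star|>r_n\}$ also vanishes. On $N$ this follows from the concavity of $\ell_n^\star$ and the bounds on $M_n$. Off $N$ it follows from (R1) and the law of large numbers, uniformly in $(\theta,F)$. It remains to show that
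\begin{equation}\label{eq:flat}
M_n(\theta)/M_n(\theta^\star)\to1\quad\text{in probability, uniformly for }|\theta-\theta^\star|\leq r_n.
\end{equation}
The posterior is then asymptotically that of $\exp\ell^\star_n$, namely $N(\bar\theta_n,J^{-1}/n)$, and $\bar\theta_n-\tilde\theta_n=O_P(1/n)$.

We use a change of measure, in the manner of Castillo and Rousseau (2015) and Franssen et al.\ (2024). Let $T_\theta(u)=u+\sum_jh_j(u)\{u_j(\theta)-u_j(\theta^\star)\}$, where $h_j$ is a smooth cutoff equal to one near $u_j(\theta^\star)$ and supported in a small neighborhood of it. This diffeomorphism preserves the cells and moves only free coordinates, so it changes $f_0$ by a factor $1+O(r_n)$. Given $F$ with $\rho\leq r_n$ at $\theta^\star$, let $F^\theta$ assign mass $F(B_j)+\pi_j(\theta)-\pi_j(\theta^\star)$ to $B_j$, distributed as the image of $F(\cdot\mid B_j)$ under $T_\theta$.

This leaves $\xi$ unchanged. The function $W_\theta\circ T_\theta$ vanishes at the atoms $u_j(\theta^\star)$ together with its free gradient. It is therefore comparable to $W_{\theta^\star}$, and its $\theta$-derivative is at most $CW_{\theta^\star}$ in norm. Along $F^\theta$, then, $\rho$ changes by a bounded factor, and both $\delta$ and its $\theta$-derivative are $O(\Lambda^C\rho)$. Differentiating \eqref{eq:delta} gives
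\[ \nabla_\theta\Delta_n(\theta,F^\theta)=O_P(n\rho^2+n^{1/2}\rho)=O_P(\log^2n). \]
Hence $\Delta_n(\theta,F^\theta)-\Delta_n(\theta^\star,F)=o_P(1)$, uniformly.

Under the prior, the cell masses are Dirichlet, and the $F(\cdot\mid B_j)$ are Dirichlet processes independent of these masses and of each other. Modify $F^\theta$ by moving only the first $\lceil\log^2n\rceil$ stick-breaking atoms in each cell. The unmoved mass is at most $n^{-2}$, except on an event of probability smaller than every power of $1/n$. So the modification changes $\Delta_n$ by $O_P(1/n)$. In terms of the cell masses and the moved atoms, the modified map is injective and changes the prior density by a factor $1+O(r_n\log^2n)$. Apart from the exceptional event, its image contains $\{\rho\leq cr_n\}$ at $\theta$. Changing variables proves \eqref{eq:flat}. \qed

\section*{Appendix 4: Proof of Theorem~\ref{thm:sharp}(b)}

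Here $k=1$, $\xi\equiv0$, and $G_{22}$ is positive definite on a small enough $N$. Choose $\tau>3(1-\gamma)/4$, so that $\omega_n^2+w_n=O(a_n^{-3/2})$ and $\omega_n^3=O(a_n^{-2})$. Write $O^*(c_n)$ for a quantity whose $\theta$-derivatives of orders 0 to 3 are $O(c_n)$ in every $L^q$ on $\{T>n\}$, uniformly on $N$.

Let $\varphi^{(1)}$ be the coefficient of $\eps^2$ in $\nu_1(\varphi)$ at $\Psi=0$. The integral in Lemma~\ref{lem:laplace} shows that $\varphi^{(1)}$ equals $\frac12\mathrm{tr}\{H_1^{-1}\nabla^2\varphi(u_1)\}$ plus a linear function of $\nabla\varphi(u_1)$. So $\kappa^{(1)}=\vartheta+\kappa_2'\Omega b^\circ$ for a smooth vector $b^\circ(\theta)$. Put $b_n=\D\Phi_n+b^\circ$. By (iv), Lemma~\ref{lem:stable} and \eqref{eq:local},
\begin{align*}
\delta_n&=(\vartheta+\kappa_2'\Omega b_n)/a_n+O^*(a_n^{-3/2}),\\
\Phi_i-\Phi_{i-1}&=-w_ia_{i-1}^{-1}P\{\kappa(\vartheta+\kappa_2'\Omega b_{i-1})\}+w_iO^*(a_i^{-3/2})+w_iZ_i,
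\end{align*}
where $\delta_n$ is $\delta$ at $F_{n,\theta}$, evaluated at an independent observation, and the $Z_i=O^*(1)$ are martingale differences.

Apply $\D$ to the second line and use $P\kappa_2\vartheta=0$. Then $b_i$ is $(\Id-w_ia_{i-1}^{-1}G_{22}\Omega)b_{i-1}$ plus the last two terms. Products of these matrices from time $i$ to time $n$ have norm at most $C(a_i/a_n)^c$. Take $0<c_1<\min(c,1/2)$, so that $\sum w_i^2a_i^{2c_1}<\infty$. Variation of constants and induction on the order of differentiation give $b_n=O^*(a_n^{-c_1})$. Summing the increments, we find
\[ \Phi_n=-P(\kappa\vartheta)\log a_n+O^*(1),\qquad \D\Phi_n=O^*(1),\qquad \delta_n=O^*(a_n^{-1}). \]

At $\Psi=0$, the derivative of $\nu_1(W)$ in a direction $\varphi$ is $\eps^{-2}\mathrm{cov}_{\nu_1}(W,\varphi)$, which equals $\eps^2\,\partial\nu_1(\varphi)/\partial(\eps^2)$. The second-order expansion of $\nu_1(W)$ in $(\Psi,\eps^2)$ is therefore $d\eps^2/2+(\D\Psi)'\Omega\D\Psi/2+\eps^2\Psi^{(1)}$ plus a multiple of $\eps^4$. Along the recursion the remainder is $O^*(\omega_n^3)$. Since $P\kappa^{(1)}\vartheta=\chi$,
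\[ \int W\,dF_n=\frac d{2a_n}-\chi(\theta)\frac{\log a_n}{a_n^2}+O^*(a_n^{-2}). \]
The last term of \eqref{eq:excess} is $O^*(a_n^{-2})$. Repeating Step~5 of Appendix~1 gives, in $C^2(N)$,
\[ \ell_n=\ell^\star_n-\frac d2A_n+\chi\sum_{i\leq n}\frac{\log a_i}{a_i^2}+O_P(n^{2\gamma-1}). \]
The sum is asymptotic to $(1-\gamma)^3n^{2\gamma-1}\log n/(2\gamma-1)$, which dominates $n^{1/2}$ when $\gamma\geq3/4$. Solving the score equation as in \eqref{eq:shift} completes the proof. \qed

\end{document}
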